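\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\Int}{\mathsf{int}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\simpa}{\rightsquigarrow}
\newcommand{\univ}{[\forall]}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\DL}{\Diamond^{L}}
\newcommand{\DU}{\Diamond^{U}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Calc}{\mathcal{S}}
\newcommand{\SSIC}{\mathsf{S^2IC}}
\newcommand{\MSSIC}{\mathsf{MS^2IC}}
\newcommand{\DSSIC}{\mathsf{DS^2IC}}
\newcommand{\LSSIC}{\mathsf{LS^2IC}}
\newcommand{\BSSIC}{\mathsf{BS^2IC}}
\newcommand{\MDeV}{\mathsf{MDeV}}
\newcommand{\LMDeV}{\mathsf{LMDeV}}
\newcommand{\LUMDeV}{\mathsf{LUMDeV}}
\newcommand{\MKHaus}{\mathsf{MKHaus}}
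\newcommand{\EXP}{\textup{\textsc{ExpTime}}}
\newcommand{\TEXP}{\textup{\textsc{2ExpTime}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Calculi for modal de Vries algebras and the Cantor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal compact Hausdorff space induces two possibility operators, an upper and a lower one, on its de Vries algebra of regular open sets. The calculus $\MSSIC$ of Bezhanishvili, Carai, Ghilardi, and Zhao axiomatizes the upper operator. The case of the lower operator was left open.

We give strongly complete calculi for the lower operator, for the two operators together, and for arbitrary modal de Vries algebras. Each has finitely many axiom schemes and one $\Pi_2$-rule. This rule cannot be eliminated: none of the three logics is axiomatizable by ordinary axioms and rules in a bounded number of variables. The three calculi and $\MSSIC$ are already strongly complete for continuous relations on the Cantor space, and for $\MSSIC$ open relations suffice. Finally, the logic of both operators is \TEXP-complete, and the other three logics are \EXP-complete.
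\end{abstract}

{\small\noindent 2020 \textit{Mathematics Subject Classification.} 03B45, 06E15, 54E05, 06E25, 68Q17.}

\section{Introduction}

Stone duality \cite{St36} allows one to read classical propositional logic as a logic of zero-dimensional compact Hausdorff spaces. De Vries \cite{deV62} removed the assumption of zero-dimensionality by passing from clopen to regular open sets and recording when the closure of one set lies inside another. The structures so obtained are the \emph{de Vries algebras}, and their logic is the \emph{symmetric strict implication calculus} $\SSIC$ \cite{BBSV19}.

The modal counterpart of this theory was developed in \cite{BBH15}. A \emph{modal compact Hausdorff space} is a compact Hausdorff space $X$ with a continuous relation $R$. The preimage of a regular open set need not be regular open, and there are two natural ways to correct this:
\[
\DL U=\Int\,\cl\, R^{-1}[U]\qquad\text{and}\qquad \DU U=\Int\, R^{-1}[\cl\, U].
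\]
The first leads to \emph{lower continuous} and the second to \emph{upper continuous} modal de Vries algebras, while an arbitrary modal de Vries algebra carries an operator lying between the two. The three classes form equivalent categories, but they do not validate the same formulas.

N.~Bezhanishvili, Carai, Ghilardi, and Zhao \cite{BCGZ} proved that a finite extension $\MSSIC$ of $\SSIC$ is strongly sound and complete for the upper operator. They first obtained completeness with the help of $\Pi_2$-rules, which are non-standard rules in the tradition of Gabbay \cite{Ga81} (see also \cite{BCGL23}), and then showed that these rules are admissible. Their method needs the operator to preserve finite joins, which $\DL$ does not do. They left the construction of a calculus for lower continuous algebras to future work \cite[Rem.~4.22]{BCGZ}. At the end of \cite[Sec.~4]{BCGZ} they also left open whether their completeness theorem for finitely additive lower continuous compingent algebras extends to de Vries algebras.

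In this paper we answer both questions and extend the completeness theorem of \cite{BCGZ} to the language containing both operators. We introduce a calculus $\LSSIC$ for $\DL$, a calculus $\BSSIC$ for $\DL$ and $\DU$ together, and a calculus $\DSSIC$ for all modal de Vries algebras. Each consists of finitely many axiom schemes, the rules of $\SSIC$, and the $\Pi_2$-rule ($\rho$7) that expresses interpolation. We prove that they are strongly complete, and that a single space, the Cantor space, is enough. We also prove that $\MSSIC$ is strongly complete for relations on the Cantor space that are both continuous and open. For such relations $\DL=\DU$, which settles the second question (Theorem~\ref{thm:main}).

In view of \cite{BBSV19,BCGZ}, one would expect ($\rho$7) to be eliminable as well. We show that it is not, whatever finite set of axioms and ordinary rules is offered in its place (Theorem~\ref{thm:nfa}). The reason is that the lower operator detects that many regions share a boundary point, whereas strict implication speaks only about pairs of regions. That binary contact does not determine $n$-ary contact is well known (see, e.g., \cite{Li23}). The same phenomenon affects complexity. Each of the three logics with one unary modality is \EXP-complete, while $\BSSIC$ is \TEXP-complete (Theorem~\ref{thm:complexity}).

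Our main tool is a semantics in which a point has sets of successors. Its two truth clauses are familiar from neighborhood semantics and are both expressible in instantial neighborhood logic \cite{INL17}. What is particular to our frames is that all the points of a cluster of mutually touching points must move together.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:calculi} introduces the calculi. Section~\ref{sec:frames} develops the relational semantics, which is transferred to the Cantor space in Section~\ref{sec:cantor}. Section~\ref{sec:nfa} shows that ($\rho$7) is needed. Section~\ref{sec:complexity} deals with complexity and ends with a table of the results. The \TEXP\ lower bound is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, Boolean algebras are nontrivial, spaces are nonempty, and the set of propositional variables is countably infinite.

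\subsection{Contact algebras and strict implication}

\begin{definition}
A \emph{contact algebra} is a Boolean algebra $B$ with a relation $\prec$ such that $0\prec0$ and $1\prec1$; $a\prec b$ and $a\prec c$ imply $a\prec b\wedge c$; $a\prec c$ and $b\prec c$ imply $a\vee b\prec c$; $a\le b\prec c\le d$ implies $a\prec d$; and $a\prec b$ implies both $a\le b$ and $\neg b\prec\neg a$. It is a \emph{de Vries algebra} if $B$ is complete and
\begin{itemize}
\item[(S7)] whenever $a\prec b$, some $c$ satisfies $a\prec c\prec b$;
\item[(S8)] whenever $a\neq0$, some $b\neq0$ satisfies $b\prec a$.
\end{itemize}
\end{definition}

Up to isomorphism, the de Vries algebras are the algebras $\RO(X)$ of regular open subsets of compact Hausdorff spaces, with $U\prec V$ iff $\cl\,U\subseteq V$ \cite{deV62}. A reflexive and symmetric relation $E$ on a set $W$ makes $\wp(W)$ a contact algebra, with $a\prec b$ iff $E[a]\subseteq b$. In the following converse, and in its applications, we identify the elements of $B$ with the clopen subsets of its Stone space. Embeddings of contact algebras are required to preserve and reflect $\prec$.

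\begin{theorem}[\cite{DV07,BBSV17}]\label{thm:stone}
Let $(B,\prec)$ be a contact algebra satisfying \textup{(S7)} and $W$ the Stone space of $B$. Put $uEv$ iff $u\in a$ and $a\prec b$ always imply $v\in b$. Then $E$ is a closed equivalence relation, and $a\prec b$ iff $E[a]\subseteq b$.
\end{theorem}

The language of $\SSIC$ has the Boolean connectives and a binary connective $\simpa$. In a contact algebra, $a\simpa b$ is $1$ if $a\prec b$ and $0$ otherwise. We abbreviate $\top\simpa\phi$ by $\univ\phi$, so that $\univ a$ is $1$ if $a=1$ and $0$ otherwise. The calculus $\SSIC$ has finitely many axiom schemes, modus ponens, and the rule (R): from $\phi$ infer $\univ\phi$. All we need to know about it is that its theorems are exactly the formulas valid in all contact algebras \cite[Sec.~5]{BBSV19}.

We write $\Lang_\Diamond$, $\Lang_\bd$, and $\Lang_{\Diamond\bd}$ for the extensions of this language by the indicated unary connectives, and we put $\Box=\neg\Diamond\neg$ and $\bb=\neg\bd\neg$. For a class $\mathsf K$ of contact algebras with unary operations, $\Gamma\vDash_{\mathsf K}\phi$ means that every valuation in a member of $\mathsf K$ that gives the value $1$ to all of $\Gamma$ gives the value $1$ to $\phi$. For a calculus $\Calc$, as in \cite{BCGZ}, $\Gamma\vdash_\Calc\phi$ means that $\univ\bigwedge\Gamma_0\to\phi$ is a theorem of $\Calc$ for some finite $\Gamma_0\subseteq\Gamma$.

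\subsection{Modal de Vries algebras and continuous relations}

The following notions are from \cite{BBH15}.

\begin{definition}
\mbox{}
\begin{enumerate}
\item A relation $R$ on a compact Hausdorff space $X$ is \emph{continuous} if every $R[x]$ is closed and $R^{-1}$ takes open sets to open sets and closed sets to closed sets. Then $(X,R)$ is a \emph{modal compact Hausdorff space}.
\item An operation $\Diamond$ on a contact algebra is \emph{de Vries additive} if $\Diamond0=0$ and $\Diamond(a_1\vee a_2)\prec\Diamond b_1\vee\Diamond b_2$ whenever $a_1\prec b_1$ and $a_2\prec b_2$. A \emph{modal de Vries algebra} is a de Vries algebra with such an operation.
\item The operation is \emph{lower continuous} if $\Diamond a=\bigvee\{\Diamond b:b\prec a\}$ for all $a$, and \emph{upper continuous} if $\Diamond a=\bigwedge\{\Diamond b:a\prec b\}$ for all $a$.
\end{enumerate}
\end{definition}

Taking $a_2=b_2=0$ shows that, for a de Vries additive operation, $a\prec b$ implies $\Diamond a\prec\Diamond b$. We write $(X,R)^+=(\RO(X),\prec,\DL,\DU)$, with $\DL$ and $\DU$ as in the introduction. In this algebra $\Diamond$ is interpreted by $\DL$ and $\bd$ by $\DU$. For every regular open $U$ we have
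\begin{equation}\label{eq:chain}
R^{-1}[U]\subseteq\DL U\subseteq\DU U\subseteq R^{-1}[\cl\,U].
\end{equation}
In particular, both operators agree with $R^{-1}$ on clopen sets.

\begin{theorem}[{\cite[Thms.~5.8, 5.11]{BBH15}}]\label{thm:BBH}
Up to isomorphism, the upper continuous modal de Vries algebras are the algebras $(\RO(X),\prec,\DU)$, where $(X,R)$ is a modal compact Hausdorff space.
\end{theorem}

The next description is essentially contained in \cite{BBH15}. We include a proof for convenience.

\begin{proposition}\label{prop:sandwich}
Up to isomorphism, the modal de Vries algebras are the algebras $(\RO(X),\prec,\Diamond)$, where $(X,R)$ is a modal compact Hausdorff space and $\DL\le\Diamond\le\DU$ pointwise. Such a $\Diamond$ is lower continuous iff $\Diamond=\DL$.
\end{proposition}

\begin{proof}
Suppose $\DL\le\Diamond\le\DU$. Then $\Diamond0=0$. If $U_1\prec V_1$ and $U_2\prec V_2$, then \eqref{eq:chain} gives
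\[
\cl\,\Diamond(U_1\vee U_2)\subseteq R^{-1}[\cl\,U_1\cup\cl\,U_2]\subseteq R^{-1}[V_1]\cup R^{-1}[V_2]\subseteq\Diamond V_1\vee\Diamond V_2.
\]
Since $U=\bigcup\{V:V\prec U\}$, \eqref{eq:chain} also gives $\bigcup\{\Diamond V:V\prec U\}=R^{-1}[U]$. Thus $\bigvee\{\Diamond V:V\prec U\}=\DL U$, which proves the last claim.

Conversely, given a modal de Vries algebra, put $\Diamond'a=\bigwedge\{\Diamond b:a\prec b\}$. Then $\Diamond'$ is order preserving, $\Diamond\le\Diamond'$, and $a\prec b$ implies $\Diamond'a\le\Diamond b$. By (S7), $\Diamond'$ is upper continuous. It is de Vries additive, because $\Diamond'0=0$ and $a_i\prec c_i\prec b_i$ yields $\Diamond'(a_1\vee a_2)\le\Diamond(c_1\vee c_2)\prec\Diamond'b_1\vee\Diamond'b_2$. By Theorem~\ref{thm:BBH} we may assume that the algebra is $\RO(X)$ and $\Diamond'=\DU$ for some continuous $R$. Then $R^{-1}[U]\subseteq\bigcup\{\DU V:V\prec U\}\subseteq\Diamond U$, and so $\DL\le\Diamond$.
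\end{proof}

We write the modality of $\MSSIC$ in black. This calculus extends $\SSIC$ by the axioms and rules of a normal modality $\bb$ and by the scheme $(\phi\simpa\psi)\to(\bb\phi\simpa\bb\psi)$.

\begin{theorem}[{\cite[Cor.~4.16]{BCGZ}}]\label{thm:BCGZ}
$\MSSIC$ is strongly sound and complete for the modal de Vries algebras whose operator preserves finite joins, and also for their subclass consisting of the algebras $(\RO(X),\prec,\DU)$.
\end{theorem}

\section{Three calculi}\label{sec:calculi}

Consider the axiom schemes
\begin{itemize}[leftmargin=1.7cm]
\item[(Z)] $\neg\Diamond\bot$;
\item[(Ext)] $\univ(\phi\leftrightarrow\psi)\to(\Diamond\phi\leftrightarrow\Diamond\psi)$;
\item[(DV)] $(\phi_1\simpa\psi_1)\wedge(\phi_2\simpa\psi_2)\to\big(\Diamond(\phi_1\vee\phi_2)\simpa(\Diamond\psi_1\vee\Diamond\psi_2)\big)$;
\item[(Mon)] $\univ(\phi\to\psi)\to(\Diamond\phi\to\Diamond\psi)$;
\item[(Prox)] $(\phi\simpa\psi)\to(\Diamond\phi\simpa\Diamond\psi)$;
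\item[(Loc)] $(\phi\simpa\psi)\wedge\Diamond\chi\to\Diamond(\chi\wedge\neg\phi)\vee\Diamond(\chi\wedge\psi)$;
\item[(U1)] $\univ(\phi\to\psi)\to(\bd\phi\to\bd\psi)$;
\item[(U2)] $\bd(\phi\vee\psi)\to\bd\phi\vee\bd\psi$;
\item[(I1)] $(\phi\simpa\psi)\to(\bd\phi\to\Diamond\psi)$;
\item[(I2)] $\Diamond(\phi\vee\psi)\to\Diamond\phi\vee\bd\psi$;
\end{itemize}
and the following $\Pi_2$-rule, named as in \cite{BCGZ}, in which the variable $p$ must not occur in $\phi,\psi,\chi$:
\[
\frac{(\phi\simpa p)\wedge(p\simpa\psi)\to\chi}{(\phi\simpa\psi)\to\chi}.\tag{$\rho$7}
\]
Axiom (Loc) is what remains of additivity for the lower operator: $\Diamond$ distributes over the two parts into which a set is cut by an open cover.

\begin{definition}
Each of the following calculi contains the axiom schemes and rules of $\SSIC$ and the rule ($\rho$7).
\begin{enumerate}
\item $\DSSIC$, in $\Lang_\Diamond$, has in addition (Z), (Ext), and (DV).
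\item $\LSSIC$, in $\Lang_\Diamond$, has in addition (Z), (Mon), (Prox), and (Loc).
\item $\BSSIC$, in $\Lang_{\Diamond\bd}$, extends $\LSSIC$ by (U1), (U2), (I1), and (I2).
\end{enumerate}
If $\Calc$ is one of them, an \emph{$\Calc$-algebra} is a contact algebra satisfying (S7), with unary operations that validate the axioms of $\Calc$.
\end{definition}

Let $\MDeV$ be the class of all modal de Vries algebras, $\LMDeV$ the class of the lower continuous ones, and $\LUMDeV$ the class of those that are both lower and upper continuous. Let $\MKHaus^+$ be the class of the algebras $(X,R)^+$.

\begin{lemma}\label{lem:sound}
The members of $\MDeV$, $\LMDeV$, and $\MKHaus^+$ are $\DSSIC$-algebras, $\LSSIC$-algebras, and $\BSSIC$-algebras, respectively.
\end{lemma}

\begin{proof}
The first claim holds by definition. By Proposition~\ref{prop:sandwich}, the second follows from the third. In $(X,R)^+$, the axioms (Z), (Mon), and (U1) are clear, (Prox) holds by Proposition~\ref{prop:sandwich}, and (I1) holds by \eqref{eq:chain}. If $U\prec V$, then $X=\neg U\cup V$, so
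\[
R^{-1}[O]=R^{-1}[O\cap\neg U]\cup R^{-1}[O\cap V]
\]
for each $O\in\RO(X)$. Applying $\Int\,\cl$ gives (Loc). For closed sets $F_1,F_2$ we have $\Int(F_1\cup F_2)=\Int\,F_1\vee\Int\,F_2$. Since $\cl(U\vee V)=\cl\,U\cup\cl\,V$, this gives (U2). It also gives (I2), because $U\vee V\subseteq U\cup\cl\,V$ and hence $\cl\,R^{-1}[U\vee V]\subseteq\cl\,R^{-1}[U]\cup R^{-1}[\cl\,V]$.
\end{proof}

The general completeness theorem for $\Pi_2$-rules in \cite{BCGL23} concerns normal modalities. We check that the usual argument with fresh variables applies here too.

\begin{proposition}\label{prop:henkin}
Let $\Calc$ be $\DSSIC$, $\LSSIC$, or $\BSSIC$. Then $\Calc$ is strongly sound for $\Calc$-algebras and strongly complete for countable $\Calc$-algebras.
\end{proposition}

\begin{proof}
Modus ponens and (R) preserve validity in an $\Calc$-algebra. So does ($\rho$7): if $v$ refutes its conclusion, then $v(\phi)\prec v(\psi)$ and $v(\chi)\neq1$, and we refute the premise by sending $p$ to an interpolant. Strong soundness follows.

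Suppose $\Gamma\nvdash_\Calc\phi$. After renaming variables, we may assume that infinitely many of them occur neither in $\Gamma$ nor in $\phi$. Call a set \emph{consistent} if no negated conjunction of its members is a theorem. Then $\{\univ\gamma:\gamma\in\Gamma\}\cup\{\neg\phi\}$ is consistent. Enumerate all pairs $(\alpha,\beta)$ of formulas, and for each in turn add
\[
(\alpha\simpa\beta)\to(\alpha\simpa p)\wedge(p\simpa\beta),
\]
where $p$ occurs neither in $\alpha,\beta$ nor in the set built so far. This preserves consistency. Otherwise, for a conjunction $\delta$ of earlier formulas, both $\delta\to(\alpha\simpa\beta)$ and $(\alpha\simpa p)\wedge(p\simpa\beta)\to\neg\delta$ would be theorems, and ($\rho$7) would yield $\neg\delta$. Extend the result to a maximal consistent set $\Delta$.

Identify $\alpha$ and $\beta$ when $\univ(\alpha\leftrightarrow\beta)\in\Delta$. This is a congruence of the formula algebra by the theorems of $\SSIC$ together with (R) and (Ext), (Mon), or (U1), as appropriate. In the quotient all theorems have the value $1$. The formula $\alpha\simpa\beta$ has the value $1$ if it belongs to $\Delta$ and $0$ otherwise, since $\SSIC$ proves $\eta\to\univ\eta$ both for $\eta=\alpha\simpa\beta$ and for its negation. So the quotient is a countable contact algebra validating the axioms of $\Calc$, and the added formulas ensure (S7). The quotient map gives the value $1$ to all of $\Gamma$ but not to $\phi$.
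\end{proof}

\section{Relational semantics}\label{sec:frames}

\begin{definition}
Let $E$ be an equivalence relation on a nonempty set $W$, and call its classes \emph{clusters}. A \emph{step} from a cluster $C$ to a cluster $C'$ is a map $s$ that assigns to each $w\in C$ a nonempty set $s(w)\subseteq C'$. A \emph{cluster frame} is a triple $\F=(W,E,P)$, where $P$ is a set of steps. Put
\[
N(w)=\{s(w):s\in P\text{ is a step from the cluster of }w\}.
\]
The \emph{complex algebra} of $\F$ is $\F^+=(\wp(W),\prec,\DL,\DU)$, where $a\prec b$ iff $E[a]\subseteq b$ and
\begin{equation}\label{eq:ops}
\begin{aligned}
\DL a&=\{w:D\subseteq a\text{ for some }D\in N(w)\},\\
\DU a&=\{w:D\cap a\neq\emptyset\text{ for some }D\in N(w)\}.
\end{aligned}
\end{equation}
\end{definition}

Formulas are evaluated in $\F^+$, again with $\DL$ for $\Diamond$ and $\DU$ for $\bd$. One should think of $W$ as a set of regions and of a cluster as the family of regions that meet at a point.

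\subsection{Canonical frames}

\begin{theorem}\label{thm:canonical}
Let $\mathbf B$ be an $\Calc$-algebra, with $W$ and $E$ as in Theorem~\ref{thm:stone}. There is a cluster frame $\F=(W,E,P)$ such that, for all $a\in B$:
\begin{enumerate}
\item $\DL a\subseteq\Diamond a\subseteq\DU a$, if $\Calc=\DSSIC$;
\item $\Diamond a=\DL a$, if $\Calc=\LSSIC$;
\item $\Diamond a=\DL a$ and $\bd a=\DU a$, if $\Calc=\BSSIC$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations common to all cases.

(a) \emph{If a cluster $C$ is contained in $b\in B$, then $C\subseteq a\prec b$ for some $a\in B$.} Indeed, $C$ and $E[\neg b]$ are disjoint closed sets, and we can take a clopen $a\supseteq C$ that misses $E[\neg b]$.

Say that $w$ \emph{sees} a closed set $D$ if $w\in\Diamond a$ for every $a\in B$ containing $D$. By (Z), such a $D$ is nonempty.

(b) \emph{If $w$ sees a subset of a cluster $C'$ and $wEu$, then $u$ sees $C'$.} Indeed, if $C'\subseteq b$, choose $a$ with $C'\subseteq a\prec b$. Then $w\in\Diamond a\prec\Diamond b$, and so $u\in\Diamond b$.

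In cases (1) and (2), let $P$ consist of all steps $s$ such that each $s(u)$ is a closed set seen by $u$. Then $\DL a\subseteq\Diamond a$.

(1). We first show that $a_i\prec b_i$ for $1\le i\le k$ implies $\Diamond\bigvee a_i\prec\bigvee\Diamond b_i$. For $k=0$ this is (Z). For $k>0$, choose $c_i$ with $a_i\prec c_i\prec b_i$. By (DV) and induction,
\[
\textstyle\Diamond\bigvee_{i\le k}a_i\prec\Diamond\big(\bigvee_{i<k}c_i\big)\vee\Diamond b_k\le\bigvee_{i\le k}\Diamond b_i.
\]
Now let $w\in\Diamond a$, and suppose that $w$ sees no cluster meeting $a$. By (a) and compactness, there are finitely many pairs $a_i\prec b_i$ with $a\le\bigvee a_i$ and $w\notin\Diamond b_i$. Then $\Diamond a=\Diamond\bigvee(a\wedge a_i)\le\bigvee\Diamond b_i$, a contradiction. So $w$ sees a cluster $C'$ meeting $a$. By (b), the constant map with value $C'$ on the cluster of $w$ belongs to $P$, and hence $w\in\DU a$.

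(2). Let $w\in\Diamond a$. By (Mon), $w$ sees $a$. By compactness, $w$ sees the intersection of any nonempty chain of closed sets that it sees. So there is a minimal closed $D\subseteq a$ seen by $w$.

We claim that $D$ lies in one cluster. If not, there are $u,v\in D$ and $b\prec c$ with $u\in b$ and $v\notin c$. By minimality, $w$ sees neither $D\setminus b$ nor $D\cap c$. Choose $e_1\supseteq D\setminus b$ and $e_2\supseteq D\cap c$ with $w\notin\Diamond e_1$ and $w\notin\Diamond e_2$. The element $e=(e_1\vee b)\wedge(e_2\vee\neg c)$ contains $D$, so (Loc) and (Mon) give
\[
w\in\Diamond e\le\Diamond(e\wedge\neg b)\vee\Diamond(e\wedge c)\le\Diamond e_1\vee\Diamond e_2,
\]
a contradiction. Thus $D\subseteq C'$ for a cluster $C'$. Put $s(w)=D$, and $s(u)=C'$ for all other $u$ in the cluster of $w$. By (b), $s\in P$, and so $w\in\DL a$.

(3). By (I1) and (Z) we have $\bd0=0$, so $\bd$ preserves finite joins by (U1) and (U2). Let $S$ be its dual relation. Thus each $S[w]$ is closed, and $w\in\bd a$ iff $S[w]$ meets $a$. Let $P$ consist of all steps $s$ such that each $s(u)$ is a closed subset of $S[u]$ seen by $u$. Then $\DL a\subseteq\Diamond a$ and $\DU a\subseteq\bd a$.

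(c) \emph{If $w$ sees $D$, then $w$ sees $D\cap S[w]$.} Indeed, let $D\cap S[w]\subseteq a$. Choose a clopen $b\supseteq D\setminus a$ that misses $S[w]$. Then $w\in\Diamond(a\vee b)$ and $w\notin\bd b$, so $w\in\Diamond a$ by (I2).

If $w\in\Diamond a$, take the step $s$ constructed in (2). By (c), the map $u\mapsto s(u)\cap S[u]$ belongs to $P$, and so $w\in\DL a$. If $w\in\bd a$, choose $v\in S[w]\cap a$ and let $C'$ be its cluster. Whenever $C'\subseteq b$, (a) gives $c$ with $v\in c\prec b$, and then $w\in\bd c\le\Diamond b$ by (I1). So $w$ sees $C'$. By (b) and (c), the map $u\mapsto C'\cap S[u]$ on the cluster of $w$ belongs to $P$. Its value at $w$ contains $v$, so $w\in\DU a$.
\end{proof}

\subsection{Finite frames}

We now use a variant of the mosaic method (see, e.g., \cite[Ch.~6]{BRV01}). Fix a formula $\phi$ of $\Lang_{\Diamond\bd}$, and let $\Sigma$ be the set of its subformulas. A \emph{type} is a subset of $\Sigma$ that respects the Boolean connectives. For $\alpha\in\Sigma$, let $[\alpha]$ be the set of the types containing $\alpha$.

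\begin{definition}\label{def:certificate}
Let $g$ be a set of formulas of the form $\alpha\simpa\beta$ from $\Sigma$. A \emph{$g$-mosaic} is a nonempty set $M$ of types such that the formulas of this form in each member of $M$ are exactly those of $g$, and such that $M\subseteq[\beta]$ whenever $(\alpha\simpa\beta)\in g$ and $M$ meets $[\alpha]$.

A \emph{move} from $M$ to $M'$ is a map $s$ that assigns to each $\tau\in M$ a nonempty set $s(\tau)\subseteq M'$ so that
\begin{itemize}
\item if $\Diamond\alpha\in\Sigma$ and $s(\tau)\subseteq[\alpha]$, then $\Diamond\alpha\in\tau$;
\item if $\bd\alpha\in\Sigma$ and $s(\tau)$ meets $[\alpha]$, then $\bd\alpha\in\tau$.
\end{itemize}
A \emph{certificate} for $\phi$ is a set $\mathcal M$ of $g$-mosaics, for a single $g$, such that:
\begin{itemize}[leftmargin=1.2cm]
\item[(C1)] if $\tau\in M\in\mathcal M$ and $\Diamond\alpha\in\tau$ (resp.\ $\bd\alpha\in\tau$), then there is a move $s$ from $M$ to a member of $\mathcal M$ such that $s(\tau)$ is contained in $[\alpha]$ (resp.\ meets $[\alpha]$);
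\item[(C2)] if $(\alpha\simpa\beta)\in\Sigma\setminus g$, then some $M\in\mathcal M$ meets $[\alpha]$ and is not contained in $[\beta]$;
\item[(C3)] some $M\in\mathcal M$ is not contained in $[\phi]$.
\end{itemize}
\end{definition}

A finite directed graph $V$ gives a cluster frame on $V\times\{0,1\}$, with clusters $\{x\}\times\{0,1\}$ and one step $(x,i)\mapsto\{(y,i)\}$ for each edge from $x$ to $y$. We call such frames \emph{flat}. The use of pairs in the last part of the next lemma is adapted from the proof of \cite[Thm.~4.12]{BCGZ}.

\begin{lemma}\label{lem:finite}
The following are equivalent:
\begin{enumerate}
\item $\phi$ is refuted in a cluster frame;
\item $\phi$ has a certificate;
\item $\phi$ is refuted in a finite cluster frame.
\end{enumerate}
If they hold and $\phi\in\Lang_\bd$, then $\phi$ is refuted in a flat frame.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Let $v$ refute $\phi$, and put $\tp(w)=\{\alpha\in\Sigma:w\in v(\alpha)\}$. Let $g$ consist of the strict implications in $\Sigma$ with value $1$, and let $\mathcal M$ consist of the sets $\tp[C]$, where $C$ is a cluster. These are $g$-mosaics, and (C2) and (C3) hold. Given $M=\tp[C]$, choose for each $\tau\in M$ a point $w_\tau\in C$ of type $\tau$. Every step $s\in P$ from $C$ to $C'$ gives a move $\tau\mapsto\tp[s(w_\tau)]$ from $M$ to $\tp[C']$, and these moves witness (C1).

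(2)$\Rightarrow$(3). Let $W=\{(M,\tau):\tau\in M\in\mathcal M\}$, with clusters $\{M\}\times M$. For each move $s$ from $M\in\mathcal M$ to $M'\in\mathcal M$, take the step $(M,\tau)\mapsto\{M'\}\times s(\tau)$. Put $\|\alpha\|=\{(M,\tau)\in W:\alpha\in\tau\}$. On $\Sigma$, the map $\|\cdot\|$ commutes with the Boolean connectives by the definition of a type, with $\simpa$ by the definition of a mosaic and (C2), and with $\Diamond$ and $\bd$ by the definition of a move and (C1). By (C3), the valuation $p\mapsto\|p\|$ refutes $\phi$.

The implication (3)$\Rightarrow$(1) is trivial. Finally, let $\phi\in\Lang_\bd$ have a certificate $\mathcal M$. Let $V$ be the set of ordered pairs $(\tau_0,\tau_1)$ of types lying in a common member of $\mathcal M$. Draw an edge from $(\tau_0,\tau_1)$ to $(\tau_0',\tau_1')$ if, for $i=0,1$ and all $\bd\alpha\in\Sigma$, $\alpha\in\tau_i'$ implies $\bd\alpha\in\tau_i$. If $\bd\alpha\in\tau_i$, take a move $s$ as in (C1), and choose $\tau_i'\in s(\tau_i)\cap[\alpha]$ and $\tau'_{1-i}\in s(\tau_{1-i})$. This gives an edge with $\alpha\in\tau_i'$. So the previous argument applies to the flat frame of $V$, with $\|\alpha\|=\{((\tau_0,\tau_1),i):\alpha\in\tau_i\}$.
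\end{proof}

\section{Completeness for the Cantor space}\label{sec:cantor}

We first realize finite frames in spaces that need not be compact, and then pass to the Cantor space $2^\omega$ by first-order compactness. Call $(X,R)$ a \emph{Cantor sum} if $X$ is a topological sum of copies of $2^\omega$, every $R[x]$ is compact, and $R^{-1}$ takes clopen sets to clopen sets. We define $(X,R)^+$ by the same formulas as before. A relation $R$ is \emph{open} if $R[U]$ is open for every open $U$.

Let $T$ be the first-order theory of the Boolean algebras $B$ with a relation $\prec$ and operations $\Diamond,\bd$ such that:
\begin{itemize}[leftmargin=1.2cm]
\item[(T1)] $B_0=\{c:c\prec c\}$ is an atomless dense subalgebra of $B$, and $a\prec b$ iff $a\le c\le b$ for some $c\in B_0$;
\item[(T2)] $\Diamond$ restricts to an operation on $B_0$ that preserves finite joins;
\item[(T3)] $\Diamond a=\bigvee\{\Diamond c:c\in B_0,\ c\le a\}$ and $\bd a=\bigwedge\{\Diamond c:c\in B_0,\ a\le c\}$.
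\end{itemize}
Let $T^o$ be $T$ together with
\begin{itemize}[leftmargin=1.2cm]
\item[(T4)] for every $c\in B_0$ there is a least $d\in B_0$ with $c\le\Box d$.
\end{itemize}
The formulas in (T3) are those that define the lower and upper MacNeille completions of a modal algebra \cite{HB07}.

\begin{lemma}\label{lem:T}
\mbox{}
\begin{enumerate}
\item If $(X,R)$ is a Cantor sum, then $(X,R)^+$ is a model of $T$. If moreover $R[c]$ is clopen for every clopen $c$, then it is a model of $T^o$.
\item Every countable model of $T$ embeds into $(2^\omega,R)^+$ for some continuous $R$. For a model of $T^o$, the relation $R$ can be chosen open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Here $B_0$ is the algebra of clopen sets. Condition (T1) is checked in each summand, and (T2) holds because $\DL c=R^{-1}[c]$ for clopen $c$. A regular open $U$ is the union of its clopen subsets, which gives the first half of (T3). The clopen sets containing $U$ form a downward directed family with intersection $\cl\,U$. Since each $R[x]$ is compact, $R^{-1}[\cl\,U]=\bigcap\{R^{-1}[c]:U\subseteq c\in B_0\}$. So $\DU U$ is regular open and the second half of (T3) holds. Finally, $c\le\Box d$ iff $R[c]\subseteq d$, so $d=R[c]$ witnesses (T4) when it is clopen.

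(2). Let $(X,R)$ be the descriptive frame dual to the modal algebra $(B_0,\Diamond)$. Then $R$ is continuous, and $X$ is homeomorphic to $2^\omega$ because $B_0$ is countable and atomless. As $B_0$ is dense in $B$, the algebra $B$ embeds over $B_0$ into the MacNeille completion $\RO(X)$ of $B_0$. The image is dense, so the embedding preserves all existing joins and meets. By (1), $(X,R)^+$ satisfies (T1) and (T3) with the same modal algebra $(B_0,\Diamond)$. Therefore the embedding preserves and reflects $\prec$ and preserves both operations.

Suppose (T4) holds and $c$ is clopen. The set $R[c]$ is closed, so it is the intersection of the clopen sets containing it. There is a least such set, so $R[c]$ is clopen. Hence $R$ is open.
\end{proof}

\begin{lemma}\label{lem:realize}
The complex algebra of a finite cluster frame $\F$ embeds into a model of $T$. If $\F$ is flat, it embeds into a model of $T^o$.
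\end{lemma}

\begin{proof}
We construct a Cantor sum $(X,R)$, a dense open set $G\subseteq X$, and a locally constant surjection $\ell\colon G\to W$. Writing $\tr(x)=\{w\in W:x\in\cl\,\ell^{-1}(w)\}$, we shall ensure that
\begin{enumerate}[label=(\roman*)]
\item every $\tr(x)$ is contained in a cluster, and every cluster equals some $\tr(x)$;
\item $\{\tr(y):xRy\}=N(\ell(x))$ for every $x\in G$.
\end{enumerate}

Let us first see why this suffices. Intersection with $G$ is an isomorphism from $\RO(X)$ onto $\RO(G)$. So there is a Boolean embedding $h\colon\wp(W)\to\RO(X)$ with $h(a)\cap G=\ell^{-1}[a]$. Since $W$ is finite, $x\in\cl\,h(a)$ iff $\tr(x)$ meets $a$. Applying this to the complement of $a$, we get that $x\in h(a)$ iff $\tr(x)\subseteq a$. Thus (i) yields that $h(a)\prec h(b)$ iff $a\prec b$, and (ii) yields
\[
R^{-1}[h(a)]\cap G=\ell^{-1}[\DL a],\qquad R^{-1}[\cl\,h(a)]\cap G=\ell^{-1}[\DU a].
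\]
Both sets are clopen in $G$, and interior and closure commute with restriction to the open set $G$. Hence $h$ preserves $\DL$ and $\DU$, and Lemma~\ref{lem:T}(1) applies.

A \emph{path} is a sequence $t=(C_0,s_1,\dots,s_n)$ with $n\ge0$, where $C_0$ is a cluster and $s_i\in P$ is a step from $C_{i-1}$ to $C_i$. Let $X$ be the sum, over all paths, of the spaces
\[
X_t=(\omega+1)^{n+1}\times2^\omega,
\]
where $\omega+1$ has the order topology. Each $X_t$ is homeomorphic to $2^\omega$. Let $G\cap X_t=\omega^{n+1}\times2^\omega$. Relate $(x,z)\in X_t$ to the points $(x,\omega,z)\in X_{ts}$, where $s\in P$ ranges over the steps from $C_n$. On each summand $R$ is a finite union of continuous maps, so $(X,R)$ is a Cantor sum.

We define maps $\ell_t\colon\omega^{n+1}\to C_n$ by recursion on $n$. For $n=0$, let $\ell_t$ take every value in $C_0$ infinitely often. Given $\ell_t$ and a step $s$ from $C_n$, choose $\ell_{ts}$ so that, for each $\bar k\in\omega^{n+1}$, the map $m\mapsto\ell_{ts}(\bar k,m)$ has range $s(\ell_t(\bar k))$ and takes each of its values infinitely often. Put $\ell(\bar k,z)=\ell_t(\bar k)$ on $G\cap X_t$. Then $\tr(x)\subseteq C_n$ for all $x\in X_t$, and $\tr(\omega,z)=C_0$ when $n=0$. This proves (i). The point $(\bar k,\omega,z)\in X_{ts}$ has a neighborhood base of sets $\{\bar k\}\times(m,\omega]\times U$. So $\tr(\bar k,\omega,z)=s(\ell_t(\bar k))$, which proves (ii).

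If $\F$ is the flat frame of a graph $V$, we take instead $X=V\times(\omega+1)\times2^\omega$ and $G=V\times\omega\times2^\omega$, and put $\ell(x,k,z)=(x,k\bmod2)$. We relate $(x,k,z)\in X$ to $(y,k,z)$ whenever there is an edge from $x$ to $y$. Then (i) and (ii) hold, and both $R$ and $R^{-1}$ take clopen sets to clopen sets.
\end{proof}

\begin{theorem}\label{thm:embedding}
Every countable subalgebra $\mathbf A$ of the complex algebra of a cluster frame embeds into $(2^\omega,R)^+$ for some continuous relation $R$.
\end{theorem}

\begin{proof}
A finite part of the diagram of $\mathbf A$ consists of statements $t=t'$ and $t\prec t'$ and their negations. Replace the constants by variables, $t=t'$ by $\univ(t\leftrightarrow t')$, and $t\prec t'$ by $t\simpa t'$. The conjunction $\delta$ of the resulting formulas takes only the values $0$ and $1$, and $\neg\delta$ is refuted in a cluster frame. By Lemmas~\ref{lem:finite} and~\ref{lem:realize}, $\delta$ takes the value $1$ in a model of $T$. Thus $T$ is consistent with the diagram of $\mathbf A$. By the compactness and L\"owenheim--Skolem theorems, $\mathbf A$ embeds into a countable model of $T$. Now apply Lemma~\ref{lem:T}(2).
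\end{proof}

We can now prove the main completeness theorem.

\begin{theorem}\label{thm:main}
For a set of formulas $\Gamma$ and a formula $\phi$ of the relevant language:
\begin{enumerate}
\item $\Gamma\vdash_{\DSSIC}\phi\iff\Gamma\vDash_{\MDeV}\phi$;
\item $\Gamma\vdash_{\LSSIC}\phi\iff\Gamma\vDash_{\LMDeV}\phi$;
\item $\Gamma\vdash_{\BSSIC}\phi\iff\Gamma\vDash_{\MKHaus^+}\phi$;
\item $\Gamma\vdash_{\MSSIC}\phi\iff\Gamma\vDash_{\LUMDeV}\phi$.
\end{enumerate}
Each equivalence remains true if the class is restricted to its members based on $(\RO(2^\omega),\prec)$. In \textup{(4)} it may be further restricted to the algebras $(\RO(2^\omega),\prec,\DU)$ with $R$ continuous and open.
\end{theorem}

\begin{proof}
In (1)--(3), soundness follows from Lemma~\ref{lem:sound} and Proposition~\ref{prop:henkin}. If $\Gamma\nvdash_\Calc\phi$, the same proposition gives a countermodel on a countable $\Calc$-algebra $\mathbf B$. Let $\F$ be the frame from Theorem~\ref{thm:canonical}. By Theorem~\ref{thm:embedding}, the subalgebra of $\F^+$ generated by $B$ embeds into some $(2^\omega,R)^+$. In cases (2) and (3), this embeds $\mathbf B$ into $(\RO(2^\omega),\prec,\DL)$ and into $(2^\omega,R)^+$, respectively. In case (1), it identifies $(B,\prec)$ with a subalgebra of $(\RO(2^\omega),\prec)$ on which $\DL\le\Diamond\le\DU$. Extend $\Diamond$ by letting it agree with $\DL$ outside $B$. By Proposition~\ref{prop:sandwich}, the result is a modal de Vries algebra. In each case the countermodel carries over.

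In (4), soundness follows from Theorems~\ref{thm:BBH} and~\ref{thm:BCGZ}. Suppose $\Gamma\nvdash_{\MSSIC}\phi$, and let $\Gamma_0\subseteq\Gamma$ be finite. By Theorem~\ref{thm:BCGZ}, the formula $\univ\bigwedge\Gamma_0\to\phi$ is refuted in some $(X,R)^+$. By Lemma~\ref{lem:sound} and Theorem~\ref{thm:canonical}, it is refuted in a cluster frame. By Lemmas~\ref{lem:finite} and~\ref{lem:realize}, it is refuted in a flat frame, and hence in a model of $T^o$. The compactness and L\"owenheim--Skolem theorems give a valuation in a countable model of $T^o$ under which all of $\Gamma$ has the value $1$ and $\phi$ does not. By Lemma~\ref{lem:T}(2), there is such a valuation in $(2^\omega,R)^+$ with $R$ continuous and open.

It remains to see that $\DL=\DU$ for an open $R$. If an open set $O$ misses $R^{-1}[U]$, then the open set $R[O]$ misses $U$, and hence it misses $\cl\,U$. So $R^{-1}[\cl\,U]\subseteq\cl\,R^{-1}[U]$, and $\DU\le\DL$. Therefore $(\RO(2^\omega),\prec,\DU)$ belongs to $\LUMDeV$.
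\end{proof}

\begin{corollary}
\mbox{}
\begin{enumerate}
\item $\MSSIC$ is strongly sound and complete for the lower continuous modal de Vries algebras whose operator preserves finite joins.
\item $\BSSIC$ is a conservative extension of both $\LSSIC$ and $\MSSIC$.
\end{enumerate}
\end{corollary}

\begin{proof}
The class in (1) contains $\LUMDeV$, and $\MSSIC$ is sound for it by Theorem~\ref{thm:BCGZ}. For (2), combine Theorem~\ref{thm:main} with Proposition~\ref{prop:sandwich} and Theorem~\ref{thm:BCGZ}.
\end{proof}

\begin{remark}
No axiom or rule of our calculi expresses (S8) or lower continuity. By Theorem~\ref{thm:main}, the corresponding $\Pi_2$-rules ($\rho$8) and (LC) of \cite{BCGZ} are admissible in $\LSSIC$ and $\BSSIC$, since they preserve validity in $\LMDeV$ and $\MKHaus^+$.
\end{remark}

\section{The rule \texorpdfstring{($\rho$7)}{(rho7)} cannot be eliminated}\label{sec:nfa}

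Following the strategy of Monk \cite{Mo64} for relation algebras, we construct finite algebras that refute a valid formula although all their subalgebras with few generators are representable.

Let $m\ge1$, $I=\{0,\dots,m\}$, and $H=\{1,\dots,m\}$. We think of $I$ as a set of pigeons and of $H$ as a set of holes. With variables $p_{ih}$ for $i\in I$ and $h\in H$, let $\theta_m$ be the formula
\[
\Big(\Diamond\Diamond\top\wedge\bigwedge_{h\in H}\ \bigwedge_{i\neq j}(p_{ih}\simpa\neg p_{jh})\Big)\to\bigvee_{i\in I}\Diamond\Diamond\bigwedge_{h\in H}\neg p_{ih}.
\]

\begin{lemma}\label{lem:theta}
The formula $\theta_m$ is a theorem of $\DSSIC$, $\LSSIC$, and $\BSSIC$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:sandwich}, it suffices to verify $\theta_m$ in $(\RO(X),\prec,\Diamond)$, where $\DL\le\Diamond\le\DU$. Let $U_{ih}$ be the value of $p_{ih}$. We may assume that all the strict implications have the value $1$. Then, for each $h$, the sets $\cl\,U_{ih}$ with $i\in I$ are pairwise disjoint. Since $|I|>|H|$, the sets $O_i=\bigwedge_h\neg U_{ih}=X\setminus\bigcup_h\cl\,U_{ih}$ cover $X$. By \eqref{eq:chain},
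\[
\Diamond\Diamond1=R^{-1}[R^{-1}[X]]=\bigcup_iR^{-1}[R^{-1}[O_i]]\subseteq\bigvee_i\Diamond\Diamond O_i.\qedhere
\]
\end{proof}

Let $Y$ be the disjoint union of three layers $\{r\}$, $I$, and $I\times H$. Define a reflexive and symmetric relation $\sim$ on $Y$ as follows. Points in different layers are unrelated. Points in the same layer are related, except for the pairs $(i,h),(j,h)$ with $i\neq j$. Put
\[
N(r)=\{I\},\qquad N(i)=\big\{\{(i,h)\}:h\in H\big\},\qquad N(i,h)=\emptyset.
\]
Let $\mathbf A_m$ be the contact algebra on $\wp(Y)$ determined by $\sim$, with $\Diamond$ and $\bd$ given by the two formulas in \eqref{eq:ops}.

\begin{lemma}\label{lem:Am}
The algebra $\mathbf A_m$ refutes $\theta_m$. If $m>2^n$, then it validates all theorems of $\DSSIC$, $\LSSIC$, and $\BSSIC$ that have at most $n$ variables.
\end{lemma}

\begin{proof}
Send $p_{ih}$ to $\{(i,h)\}$. All the strict implications in $\theta_m$ get the value $1$, and $r\in\Diamond\Diamond1$. But $\Diamond\bigwedge_h\neg p_{ih}$ is false at $i$, so $\Diamond\Diamond\bigwedge_h\neg p_{ih}$ is false at $r$ for every $i$. Thus $\theta_m$ is refuted.

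Now take $n$ subsets of $Y$. They divide $I\times H$ into at most $2^n$ nonempty blocks. Let $A$ consist of the subsets of $Y$ whose intersection with $I\times H$ is a union of blocks. Then $A$ contains the given sets. It is a subalgebra of $\mathbf A_m$, because the values of $\Diamond$ and $\bd$ miss $I\times H$. Since $m>2^n$, there is $h^*\in H$ such that no block is contained in $I\times\{h^*\}$.

Let $\sim'$ be obtained from $\sim$ by relating all points of $I\times\{h^*\}$ to each other, and let $\mathbf A_m'$ be the resulting algebra. Recall that $a\prec b$ iff no point of $a$ is related to a point outside $b$. If $a\in A$ contains $(i,h^*)$, then it contains a point $(i',h)$ with $h\neq h^*$, and this point is $\sim$-related to all of $I\times\{h^*\}$. So $\sim$ and $\sim'$ induce the same relation $\prec$ on $A$. Hence $A$ is also a subalgebra of $\mathbf A_m'$.

We embed $\mathbf A_m'$ into the complex algebra of a finite cluster frame $\F$. The clusters of $\F$ are $\{r\}$, $I$, and a separate copy of each nonempty $\sim'$-clique in $I\times H$. There is one step $r\mapsto I$. For each map $f\colon I\to H$ whose graph is a $\sim'$-clique, there is a step that sends $i$ to the singleton of $(i,f(i))$ in the copy of this clique. Every pair $(i,h)$ lies in such a graph: take $f(i)=h$, and $f(j)=h^*$ for $j\neq i$. Let $\pi$ be the projection of $\F$ onto $Y$. It maps clusters onto cliques, every related pair lies in the image of a cluster, and $\{\pi[D]:D\in N(w)\}=N(\pi(w))$ for all $w$. Therefore $\pi^{-1}$ embeds $\mathbf A'_m$ into $\F^+$.

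By Theorem~\ref{thm:embedding}, $A$ embeds into some $(2^\omega,R)^+$, in which the theorems of all three calculi are valid. Since the $n$ sets were arbitrary, the second claim follows.
\end{proof}

An \emph{ordinary rule} $\alpha_1,\dots,\alpha_k/\beta$ is one that may be applied under every substitution. Axiom schemes are the case $k=0$. The next theorem allows rules that are merely admissible. They are handled by the standard unification argument for discriminator varieties (cf.~\cite{Bu92}).

\begin{theorem}\label{thm:nfa}
Let $\Lambda$ be the set of theorems of $\DSSIC$, $\LSSIC$, or $\BSSIC$, and let $n<\omega$. No calculus consisting of ordinary rules, each with at most $n$ variables, has $\Lambda$ as its set of theorems. In particular, $\Lambda$ has no finite axiomatization by axiom schemes and ordinary rules.
\end{theorem}

\begin{proof}
Suppose there is such a calculus, and fix $m>2^n$. Consider one of its rules, with conclusion $\beta$, and let $\alpha$ be the conjunction of its premises. If no substitution instance of $\alpha$ lies in $\Lambda$, the rule is never used in a proof. Otherwise choose a substitution $\mu$ with $\mu\alpha\in\Lambda$, and define
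\[
\sigma(p)=(\univ\alpha\wedge p)\vee(\neg\univ\alpha\wedge\mu(p)).
\]
Let $v$ be a valuation in an algebra of the class that determines $\Lambda$. Then $v\circ\sigma=v$ if $v(\alpha)=1$, and $v\circ\sigma=v\circ\mu$ otherwise. Hence $\sigma\alpha\in\Lambda$, and the rule gives $\sigma\beta\in\Lambda$. It follows that $v(\alpha)=1$ implies $v(\beta)=1$, that is, $\univ\alpha\to\beta\in\Lambda$. By Lemma~\ref{lem:Am} this formula is valid in $\mathbf A_m$, so the rule preserves validity in $\mathbf A_m$. Consequently all of $\Lambda$ is valid in $\mathbf A_m$, contrary to Lemmas~\ref{lem:theta} and~\ref{lem:Am}.
\end{proof}

\section{Decidability and complexity}\label{sec:complexity}

\begin{theorem}\label{thm:complexity}
The sets of theorems of $\MSSIC$, $\LSSIC$, and $\DSSIC$ are \EXP-complete. The set of theorems of $\BSSIC$ is \TEXP-complete.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For $\BSSIC$, $\LSSIC$, and $\MSSIC$, a formula $\phi$ is a non-theorem iff it has a certificate. Indeed, a non-theorem is refuted in a cluster frame, as in the proof of Theorem~\ref{thm:main}. Conversely, a formula refuted in a finite cluster frame is refuted in some $(2^\omega,R)^+$ by Theorem~\ref{thm:embedding}. So Lemma~\ref{lem:finite} applies.

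We search for a certificate whose mosaics have at most $k$ elements by elimination, in the manner of \cite{Pr79}. For each $g$, start with all $g$-mosaics of size at most $k$, and repeatedly delete those that violate (C1) relative to the current set. What remains is the largest set of such mosaics satisfying (C1), and we test it for (C2) and (C3). There are at most $2^{k|\Sigma|}$ mosaics, and at most $2^{k^2}$ candidates for a move between two of them. So the running time is exponential in a polynomial in $k$ and $|\phi|$. Taking $k=2^{|\Sigma|}$ gives the bound for $\BSSIC$.

For a single modality we claim that $k=2|\Sigma|+1$ suffices. Given a certificate $\mathcal M$, let $\mathcal M'$ consist of the nonempty subsets of size at most $k$ of its members. These are $g$-mosaics, and (C2) and (C3) are inherited. To check (C1), let $\tau\in K\in\mathcal M'$ with $K\subseteq M\in\mathcal M$. Let $s$ be a move from $M$ to $M'\in\mathcal M$ witnessing (C1) for a formula $\bd\alpha$ or $\Diamond\alpha$ in $\tau$.

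In $\Lang_\bd$, shrink each $s(\tau')$ with $\tau'\in K$ to a singleton, keeping an element of $[\alpha]$ when $\tau'=\tau$. This is a move from $K$ to a subset of $M'$ of size at most $|K|$. In $\Lang_\Diamond$, form $K'\subseteq M'$ by choosing one element of $s(\tau)\cap[\alpha]$ and, for each $\Diamond\beta\in\Sigma$, one element from each of the sets $s(\tau)\setminus[\beta]$ and $M'\setminus[\beta]$ that is nonempty. Then $K'\in\mathcal M'$. Put $s'(\tau)=s(\tau)\cap K'$, and $s'(\tau')=K'$ for all other $\tau'\in K$. For every $\tau'\in K$ and $\Diamond\beta\in\Sigma$, the inclusion $s'(\tau')\subseteq[\beta]$ implies $s(\tau')\subseteq[\beta]$. So $s'$ is a move from $K$ to $K'$, and it witnesses (C1). This proves the bounds for $\MSSIC$ and $\LSSIC$.

For $\DSSIC$, define \emph{weak certificates} by requiring in (C1) only that $s(\tau)$ meet $[\alpha]$ when $\Diamond\alpha\in\tau$. The shrinking and elimination arguments apply to them unchanged. Let $\varepsilon$ be the conjunction of the formulas
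\[
\univ\big(\univ(\alpha\leftrightarrow\beta)\to(\Diamond\alpha\leftrightarrow\Diamond\beta)\big),
\]
where $\Diamond\alpha$ and $\Diamond\beta$ range over the subformulas of $\phi$. It suffices to show that $\phi$ is a non-theorem iff $\varepsilon\to\phi$ has a weak certificate. A valuation refuting $\phi$ in a $\DSSIC$-algebra refutes $\varepsilon\to\phi$. By Theorem~\ref{thm:canonical}(1), the construction in (1)$\Rightarrow$(2) of Lemma~\ref{lem:finite} turns it into a weak certificate.

Conversely, apply the construction in (2)$\Rightarrow$(3) to a weak certificate. The map $\|\cdot\|$ commutes with the Boolean connectives and with $\simpa$, and $\DL\|\alpha\|\subseteq\|\Diamond\alpha\|\subseteq\DU\|\alpha\|$ for $\Diamond\alpha\in\Sigma$. By (C3), the conjuncts of $\varepsilon$ belong to $g$. Hence $\|\alpha\|\mapsto\|\Diamond\alpha\|$ is a well-defined partial operation. Embed the complex algebra into some $(2^\omega,R)^+$, and extend this operation by $\DL$. By Proposition~\ref{prop:sandwich} we obtain a modal de Vries algebra, and it refutes $\phi$.

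\emph{Lower bounds.} Global consequence in the basic modal logic $\mathsf K$ is \EXP-hard \cite{Sp93}. Let $\gamma$ and $\phi$ be basic modal formulas, written with the modality of the calculus at hand, and let $p_1,\dots,p_n$ be their variables. Then $\phi$ is a global consequence of $\gamma$ iff
\[
\textstyle\bigwedge_i(p_i\simpa p_i)\wedge\univ\gamma\to\phi
\]
is a theorem. Indeed, a valuation refuting this formula in $\RO(X)$ sends the variables to clopen sets, so by \eqref{eq:chain} it gives a Kripke countermodel on $(X,R)$. Conversely, a Kripke countermodel can be made finite by filtration, and it is then a modal compact Hausdorff space in the discrete topology. The lower bound for $\BSSIC$ is Theorem~\ref{thm:hard} in the Appendix.
\end{proof}

The table summarizes the results. Every calculus in it is strongly complete for the Cantor space. The axiomatization in the first row is that of \cite{BCGZ}.

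\begin{center}
\begin{tabular}{|llcl|}\hline
\textbf{Calculus}&\textbf{Operators}&\textbf{Finite ordinary calculus}&\textbf{Complexity}\\ \hline
$\MSSIC$&$\DU$&yes&\EXP\\
$\LSSIC$&$\DL$&no&\EXP\\
$\DSSIC$&de Vries additive&no&\EXP\\
$\BSSIC$&$\DL$ and $\DU$&no&\TEXP\\ \hline
\end{tabular}
\end{center}

\appendix

\section{The lower bound for \texorpdfstring{$\BSSIC$}{BS2IC}}

We let a cluster store a configuration of an alternating Turing machine, with one point for each tape cell. Variables that are constant on clusters carry the information shared by all cells. The separation of shared from private information follows an idea from games of incomplete information \cite{Re84}.

\begin{theorem}\label{thm:hard}
The set of theorems of $\BSSIC$ is \TEXP-hard.
\end{theorem}

\begin{proof}
Every language in \TEXP\ is accepted by an alternating machine working in exponential space \cite{CKS81}. Fix such a machine and an input. We may assume that every computation halts and stays in the cells $0,\dots,2^n-1$, where $n\ge1$ is polynomial in the length of the input. We may also assume that each state is accepting, rejecting, existential, or universal, and that in the last two cases there are exactly two transitions $\delta_0$ and $\delta_1$ for each scanned symbol.

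The \emph{shared} variables are $r$, $m$, and tuples $\bar q$, $\bar h$, $\bar b$ that code in binary a state, a head position, and a scanned symbol. The variable $r$ marks the points that take part in the computation, and $m$ records the last transition. We write $m^1=m$ and $m^0=\neg m$. The \emph{private} variables are tuples $\bar a=(a_1,\dots,a_n)$ and $\bar c$ that code the address and the content of a cell. Let $\mathit{rej}$, $\mathit{ex}$, and $\mathit{un}$ be Boolean formulas saying that $\bar q$ is rejecting, existential, and universal.

For $i\in\{0,1\}$ and each variable $p$ among $r,\bar q,\bar h,\bar a,\bar c$, let $\nu_p^i$ be a Boolean formula giving the value of $p$ after the transition $\delta_i(\bar q,\bar b)$. That is, $r$ stays true, $\bar q$ and $\bar h$ are updated, $\bar a$ is unchanged, and $\bar c$ becomes the written symbol if $\bar a=\bar h$ and is unchanged otherwise. These formulas can be constructed in polynomial time. Let $\gamma$ be the conjunction of:
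\begin{itemize}[leftmargin=1.2cm]
\item[(F1)] $p\simpa p$, for each shared variable $p$;
\item[(F2)] $r\to\neg\mathit{rej}\wedge(\bar a=\bar h\to\bar c=\bar b)$;
\item[(F3)] $(r\wedge\mathit{ex}\to\bd m^0\vee\bd m^1)\wedge(r\wedge\mathit{un}\to\bd m^0\wedge\bd m^1)$;
\item[(F4)] $r\wedge(\mathit{ex}\vee\mathit{un})\to\big(\nu^i_p\to\bb(m^i\to p)\big)\wedge\big(\neg\nu^i_p\to\bb(m^i\to\neg p)\big)$, for all $i$ and $p$ as above.
\end{itemize}
For $0\le j<n$, put
\[
\beta_j=\bd\top\wedge\Box a_{j+1}\wedge\Box\neg a_{j+1}\wedge\bigwedge_{l\le j}\big((a_l\to\bb a_l)\wedge(\neg a_l\to\bb\neg a_l)\big).
\]
Let $\beta_n$ be a Boolean formula of polynomial size saying that $r$ is true, $\bar q$ is the initial state, $\bar h=0$, and $\bar c$ is the initial content of the cell $\bar a$. Finally, put
\[
\psi=\univ\gamma\wedge\bigwedge_{j\le n}\bb^j\beta_j.
\]
We show that $\psi$ is true at a point of some model on a cluster frame iff the input is accepted. The first condition says that $\neg\psi$ is not a theorem of $\BSSIC$, and \TEXP\ is closed under complement, so this proves the theorem. Note that $\bb\alpha$ is true at $w$ iff every member of $N(w)$ is contained in the value of $\alpha$, while $\Box\alpha$ is true at $w$ iff every member of $N(w)$ meets it.

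Suppose that $\psi$ is true at $w$. Say that a cluster \emph{codes} a configuration $\kappa$ if, for each cell, it contains a point at which $r$ is true, $\bar q$ and $\bar h$ are the state and head position of $\kappa$, and $\bar a$ and $\bar c$ are the address and content of that cell.

Put $U_0=\{w\}$. Suppose that $j<n$ and that $U_j$ is a nonempty subset of a cluster, is reached from $w$ in $j$ steps, and realizes all assignments to $a_1,\dots,a_j$. Then $\beta_j$ is true on $U_j$, so there is a step $s\in P$ from this cluster. Put $U_{j+1}=\bigcup\{s(u):u\in U_j\}$. This set lies in one cluster, and by $\beta_j$ it realizes all assignments to $a_1,\dots,a_{j+1}$. Since $\beta_n$ is true on $U_n$, the cluster containing $U_n$ codes the initial configuration.

Now let a cluster $C$ code a reachable configuration $\kappa$. By (F2), the state of $\kappa$ is not rejecting. By (F1) and (F2), applied to the point that stores the scanned cell, $\bar b$ is the scanned symbol throughout $C$. Suppose that $\kappa$ is not halting, and let $s\in P$ be a step from $C$ to $C'$. By (F1), $m^i$ is true throughout $C'$ for one $i$. By (F4) and the fact that all the sets $s(u)$ are nonempty, $C'$ codes the $\delta_i$-successor of $\kappa$. By (F3), such a step exists for some $i$ if $\kappa$ is existential, and for both values of $i$ if $\kappa$ is universal. Induction on the height of the computation tree below $\kappa$ shows that the machine accepts from $\kappa$. So the input is accepted.

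Conversely, suppose that the input is accepted. Call a reachable configuration \emph{good} if the machine accepts from it. For each good $\kappa$ and each $i\in\{0,1\}$, take a cluster $\{(\kappa,i)\}\times\{0,1\}^n$. At the point $(\kappa,i,u)$, make $r$ and $m^i$ true, let $\bar a=u$, and read off $\bar q,\bar h,\bar b,\bar c$ from $\kappa$ and its cell $u$. Whenever $\kappa$ has a good $\delta_{i'}$-successor $\kappa'$, add the step $(\kappa,i,u)\mapsto\{(\kappa',i',u)\}$.

For each $j<n$, add a cluster $\{0,1\}^j$. At a point $u$ of this cluster, let $(a_1,\dots,a_j)=u$ and make all other variables false. Add the step $u\mapsto\{u0,u1\}$ from this cluster to $\{0,1\}^{j+1}$, where $\{0,1\}^n$ is identified with the cluster indexed by the initial configuration and $i=0$. Then (F1)--(F4) are true everywhere and $\beta_j$ is true on $\{0,1\}^j$ for each $j\le n$. So $\psi$ is true at the only point of $\{0,1\}^0$.
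\end{proof}

\end{document}
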